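\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title[Invariant $Q$-curvatures on the sphere]{A short proof of Robert's theorem on\\ invariant $Q$-curvatures on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Robert proved that every positive smooth function on $\mathbb{S}^{2k+1}$ that is invariant under an isometry group without a common fixed point is the $Q$-curvature of order $2k$ of an invariant conformal metric. We give a short proof whose only non-elementary ingredient is Lieb's sharp Hardy--Littlewood--Sobolev inequality. It uses no Sobolev spaces, elliptic estimates, rescaled limit equation, concentration-compactness theorem or Pohozaev identity. It also gives Robert's theorem in dimensions $n>2k+1$, and it allows the prescribed function to have zeros.
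\end{abstract}

\maketitle

\section{Introduction}

Let $k\ge1$ and $n>2k$ be integers. Let $h$ be the round metric on $\Sn\subset\R^{n+1}$, and let $P$ be its GJMS operator of order $2k$ \cite{GJMS}. Put
\[
\lambda=n-2k,\qquad q=\frac{2n}{\lambda},\qquad p=\frac{q}{q-1},
\]
so that $1<p<2<q$ and $\lambda+1<n$. The $Q$-curvature of $g=u^{4/\lambda}h$ is $Q_g=\frac2\lambda u^{1-q}Pu$.

Throughout, $G$ is a subgroup of $O(n+1)$, not necessarily finite or closed, and $f\in C^\infty(\Sn)$ is $G$-invariant, with $f\ge0$ and $f\not\equiv0$. We write $|Gx|\le\infty$ for the cardinality of the orbit of $x$.

\begin{thm}\label{main}
Let $n=2k+1$, and suppose that $|Gx|\ge2$ for all $x\in\Sn$. Then there is a smooth $G$-invariant metric $g$ conformal to $h$ with $Q_g=f$.
\end{thm}

Working in an arbitrary dimension costs nothing, so we prove the next theorem at the same time. Define
\[
\Theta(x)=f(x)^{2/q}\,|Gx|^{-(1-2/q)},
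\]
with $\Theta(x)=0$ when the orbit is infinite.

\begin{thm}\label{general}
Let $n>2k$, and suppose that $|Gx|\ge2$ for all $x\in\Sn$. If $\Theta$ has a maximum point $a$ with $\nabla^if(a)=0$ for $1\le i\le n-2k$, then the conclusion of Theorem~\ref{main} holds.
\end{thm}

\subsection*{Previous results}
For $f>0$ these are Theorems 1 and 3 of Robert \cite{R11}. The use of symmetry goes back to Moser \cite{M} and Escobar--Schoen \cite{ES}. The cases $k=1$ and $k=2$ of Theorem~\ref{main} are due to Hebey \cite{H} and Robert \cite{R03}.

Robert minimizes subcritical quotients in the Sobolev space $H^k$ and proves that the minimizers are positive and regular. He then carries out a nine-step blow-up analysis. It ends with a Pohozaev-type computation, which shows that $\nabla f=0$ at a concentration point.

The simplest other treatment we know is that of Jin, Li and Xiong, in \cite[\S2]{JLX2} and \cite[\S4]{JLX}. They obtain the analogue of Theorem~\ref{general} for positive $f$, finite groups and operators of real order. They too use subcritical approximation and blow-up analysis, supported by a local regularity theory.

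\subsection*{What is new}
Apart from allowing $f$ to vanish, our contribution is the proof. It makes three simplifications.
\begin{enumerate}
\item Symmetry alone forces $\nabla f=0$ at a maximum point of $\Theta$ (Lemma~\ref{point}). This replaces the pointwise estimate and the Pohozaev computation in Steps 7--9 of \cite{R11}.
\item We work with the integral equation, keep the exponent critical and smooth the kernel. The approximate solutions are then positive and smooth by construction. The test function needs only orders of magnitude, with no asymptotic expansion (Lemma~\ref{strict}).
\item Compactness follows from one elementary gradient bound and from Lieb's inequality applied on a small ball (Lemma~\ref{exist}). This replaces the rest of the blow-up analysis and the elliptic theory behind it.
\end{enumerate}

We keep the classical strategy of Aubin \cite{A} and of \cite{ES,H}: a strict inequality prevents concentration, and it is verified with bubbles placed on an orbit. Dual variational formulations of curvature problems appear in \cite{HY,HZ,Z}. Inequality \eqref{atom} below is a one-point version of Lions' inequality for concentrated masses \cite{Lions} (see also \cite{ZH}), which we derive directly from the equation. Lemma~\ref{point} uses the idea of symmetric criticality \cite{Pal}.

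\section{The integral equation}

Integrals and the norms $\|\cdot\|_s$ refer to the uniform probability measure $dx$ on $\Sn$, unless another measure is shown. The distance $|x-y|$ is that of $\R^{n+1}$, and $B_r(a)=\{x\in\Sn:|x-a|<r\}$. The letters $c,C$ denote positive constants independent of the parameters $\eps,j,r,R$ used below. Set
\[
K(x,y)=|x-y|^{-\lambda},\qquad T\varphi(x)=\int K(x,y)\varphi(y)\,dy,
\]
and let $S$ be the constant $T1$. We use two classical facts.

The first is that $K$ is the Green function of $P$, up to a positive factor:
\begin{equation}\label{green}
PT\varphi=c_{n,k}\,\varphi\quad\text{for }\varphi\in C^\infty(\Sn),\qquad c_{n,k}>0 .
\end{equation}
Under stereographic projection, this says that $|z|^{2k-n}$ is a positive multiple of the fundamental solution of $(-\Delta)^k$ on $\R^n$; see \cite[\S1.1]{JLX}.

The second is Lieb's theorem \cite{Lieb} that constants are extremal for the Hardy--Littlewood--Sobolev inequality on the sphere:
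\begin{equation}\label{hls}
\|T\varphi\|_q\le S\|\varphi\|_p\quad\text{for }\varphi\in L^p(\Sn).
\end{equation}
This is the dual form of the sharp Sobolev inequality, which the earlier proofs also use.

\subsection*{Reduction}
It suffices to find a constant $\Lambda>0$ and a continuous, positive, invariant $u$ with
\begin{equation}\label{eq}
\Lambda u=T(fu^{q-1}).
\end{equation}
Indeed, $T$ maps $C^0$ into $C^1$, because $|\nabla_xK|\le\lambda|x-y|^{-\lambda-1}$ and $\lambda+1<n$. It commutes with rotations, hence with the rotation vector fields, and these span every tangent space. So $T$ maps $C^i$ into $C^{i+1}$ for all $i$, and $u$ is smooth by induction. By \eqref{green}, the $Q$-curvature of $u^{4/\lambda}h$ is a positive constant times $f$. Multiplying $u$ by a suitable constant makes it equal to $f$.

\subsection*{The variational problem}
Let $d\mu=f\,dx$, and let $X$ be the closed subspace of $G$-invariant elements of $L^p(\mu)$. Define
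\[
E(v)=\iint K(x,y)v(x)v(y)\,d\mu(x)\,d\mu(y),\qquad
\Lambda=\sup_{v\in X\setminus\{0\}}\frac{E(v)}{\|v\|_{L^p(\mu)}^2}.
\]
Then $\Lambda>0$ (take $v=1$), and $\Lambda<\infty$ by \eqref{hls}. We prove three lemmas.

\begin{lem}\label{point}
The function $\Theta$ has a maximum point $a$ with $\nabla f(a)=0$.
\end{lem}

\begin{lem}\label{strict}
If $|Ga|\ge2$ and $\nabla^if(a)=0$ for $1\le i\le\lambda$, then $\Lambda>S\,\Theta(a)$.
\end{lem}

\begin{lem}\label{exist}
If $\Lambda>S\,\Theta(x)$ for all $x\in\Sn$, then \eqref{eq} has a continuous, positive, invariant solution.
\end{lem}

Lemmas~\ref{strict} and~\ref{exist} give Theorem~\ref{general}. When $n=2k+1$, Lemma~\ref{point} supplies the point required in Theorem~\ref{general}, and Theorem~\ref{main} follows.

\section{Proof of Lemma \ref{point}}

If $\Theta\equiv0$, take a maximum point of $f$. Suppose that $\Theta\not\equiv0$.

If $\gamma_1,\dots,\gamma_m\in G$ send $x$ to distinct points, they do the same to all points near $x$. So $|Gx|$ is lower semicontinuous and $\Theta$ is upper semicontinuous. Hence $\Theta$ attains its maximum at some point $a$, and $|Ga|<\infty$.

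Let $\xi=\nabla f(a)\in a^\perp$. Every element of $G$ that fixes $a$ also fixes $\xi$, and therefore fixes $x_t=(a+t\xi)/|a+t\xi|$ for all $t\in\R$. Thus $|Gx_t|\le|Ga|$. Since $\Theta(x_t)\le\Theta(a)$, it follows that $f(x_t)\le f(a)$. Differentiating at $t=0$ gives $|\xi|^2=0$. \qed

\section{Proof of Lemma \ref{strict}}

We may assume that $\Theta(a)>0$. Then $f(a)>0$ and $2\le m:=|Ga|<\infty$.

We first recall the standard bubble. For $0<\eps<\frac12$, let $z=(1-\eps)a$ and
\[
J(x)=\frac{1-|z|^2}{|x-z|^2}=\frac{\eps(2-\eps)}{\eps^2+(1-\eps)|x-a|^2},\qquad U=U_a=J^{\lambda/2}.
\]
The map $\Phi(x)=z-J(x)(x-z)$ exchanges the two ends of each chord of $\Sn$ through $z$. It satisfies $|\Phi(x)-\Phi(y)|^2=J(x)J(y)|x-y|^2$, so its Jacobian is $J^n=U^q$. Changing variables by $\Phi$ in $\int1=1$ and in $T1=S$ gives
\begin{equation}\label{bubble}
\int U^q=1,\qquad T(U^{q-1})=SU .
\end{equation}
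Since $\lambda+1<n$, we also have
\begin{equation}\label{moment}
\int|x-a|^{\lambda+1}U^q\,dx\le C\int_0^\infty s^{\lambda+1}\Big(\frac{\eps}{\eps^2+s^2}\Big)^{n}s^{n-1}\,ds\le C\eps^{\lambda+1}.
\end{equation}

Fix $\rho>0$ such that the balls $B_\rho(b)$, $b\in Ga$, are disjoint, and put
\[
v=\sum_{b\in Ga}\one_{B_\rho(b)}U_b^{q-1},\qquad F=\one_{B_\rho(a)}f .
\]
Then $v\in X$, because $U_b(x)$ depends only on $|x-b|$. By Taylor's formula, $|F(x)-f(a)|\le C|x-a|^{\lambda+1}$ on all of $\Sn$. Hence \eqref{bubble} and \eqref{moment} give
\[
\int v^p\,d\mu=m\int FU^q=mf(a)+O(\eps^{\lambda+1}).
\]

Expand $E(v)$ as a sum over ordered pairs of balls. We have
\[
|F(x)F(y)-f(a)^2|\le C|x-a|^{\lambda+1}+C|y-a|^{\lambda+1}.
\]
So, again by \eqref{bubble} and \eqref{moment}, each of the $m$ diagonal terms equals
\[
\iint K(x,y)F(x)F(y)\,U(x)^{q-1}U(y)^{q-1}\,dx\,dy=Sf(a)^2+O(\eps^{\lambda+1}).
\]
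There are off-diagonal terms because $m\ge2$. Since $K\ge2^{-\lambda}$, each is at least $2^{-\lambda}(\int FU^{q-1})^2$. For small $\eps$ this is at least $c\eps^\lambda$, because $FU^{q-1}\ge c\eps^{\lambda/2-n}$ on $B_\eps(a)$. Therefore, for small $\eps$,
\[
\Lambda\ge\frac{mSf(a)^2+c\eps^\lambda-C\eps^{\lambda+1}}{\big(mf(a)+C\eps^{\lambda+1}\big)^{2/p}}
>\frac{mSf(a)^2}{(mf(a))^{2/p}}=S\,\Theta(a).
\]
This proves the lemma. \qed

\section{Proof of Lemma \ref{exist}}

\subsection*{Step 1: approximate solutions}
For $j\ge1$, define $T_j$, $E_j$ and $\Lambda_j$ by replacing $K$ with the smooth kernel
\[
K_j(x,y)=\big(|x-y|^2+1/j\big)^{-\lambda/2}.
\]
The kernels are positive, so all the suprema may be taken over $v\ge0$. Since $K_j\uparrow K$, monotone convergence gives $0<\Lambda_j\uparrow\Lambda$.

Because $K_j$ is continuous, the map $v\mapsto T_j(fv)$ is compact from $L^p(\mu)$ to $C^0(\Sn)$. Hence $E_j$ is weakly continuous on the unit ball of $X$, which is weakly compact. So $\Lambda_j$ is attained at some $v\in X$ of norm $1$. Replacing $v$ by $|v|$, we may take $v\ge0$. The first variation at $v$ reads
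\[
\int w\varphi\,d\mu=0\quad\text{for all }\varphi\in X,\qquad\text{where } w=T_j(fv)-\Lambda_jv^{p-1}.
\]
The function $w$ is invariant and lies in $L^q(\mu)\subset L^p(\mu)$. Taking $\varphi=w$ shows that $w=0$ $\mu$-almost everywhere. Put $u_j=\Lambda_j^{-1}T_j(fv)$. This function is smooth, positive and invariant, and $u_j^{q-1}=v$ $\mu$-almost everywhere. Thus
\begin{equation}\label{approx}
\Lambda_ju_j=T_j(fu_j^{q-1}),\qquad\int fu_j^q=1 .
\end{equation}
In particular $\|fu_j^{q-1}\|_1\le\|fu_j^{q-1}\|_p\le C$, and so $\|u_j\|_q\le C$ by \eqref{hls}.

\subsection*{Step 2: a gradient bound}
Let $M_j=\max u_j=u_j(x_j)$ and $\delta_j=M_j^{-2/\lambda}$, so that
\[
\delta_j^{\,n}M_j^{q}=\delta_j^{\,n-\lambda}M_j^{q-2}=1 .
\]
We have $|\nabla_xK_j|\le\lambda K_j/|x-y|$. This is at most $\lambda K_j/\delta_j$ when $|x-y|\ge\delta_j$, and it is always at most $\lambda|x-y|^{-\lambda-1}$. Differentiating \eqref{approx} and splitting the integral at $|x-y|=\delta_j$ gives
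\begin{equation}\label{grad}
|\nabla u_j|\le\lambda\,u_j/\delta_j+C\delta_j^{\,n-\lambda-1}M_j^{q-1}\le CM_j/\delta_j=CM_j^{1+2/\lambda}.
\end{equation}

Suppose that $(M_j)$ is bounded. By \eqref{grad} and the Arzel\`a--Ascoli theorem, a subsequence of $(u_j)$ converges uniformly to an invariant function $u\ge0$. By dominated convergence, $u$ satisfies \eqref{eq} and $\int fu^q=1$. Since $K>0$, it follows that $u>0$, and the lemma is proved in this case.

\subsection*{Step 3: the sequence $(M_j)$ is bounded}
Otherwise, pass to a subsequence along which $M_j\to\infty$ and $x_j$ converges to some point $a$. Define
\[
N(r)=\limsup_{j\to\infty}\|u_j\|_{L^q(B_r(a))},\qquad \ell=\lim_{r\downarrow0}N(r).
\]
The limit exists because $N$ is monotone and, by Step 1, bounded. By \eqref{grad}, $u_j\ge M_j/2$ on $B_{c\delta_j}(x_j)$. These balls shrink to $a$, and $\delta_j^{\,n}M_j^q=1$. Hence $\ell>0$.

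Let $0<r<R$. On $B_r(a)$, equation \eqref{approx} and the bound $K_j\le K$ give
\[
\Lambda_ju_j\le T\big(\one_{B_R(a)}fu_j^{q-1}\big)+C(R-r)^{-\lambda}.
\]
Take norms in $L^q(B_r(a))$, apply \eqref{hls}, and let $j\to\infty$:
\[
\Lambda N(r)\le S\Big(\sup_{B_R(a)}f\Big)N(R)^{q-1}+C(R-r)^{-\lambda}r^{n/q}.
\]
Letting first $r\to0$ and then $R\to0$, we obtain
\begin{equation}\label{atom}
\Lambda\ell\le Sf(a)\,\ell^{\,q-1}.
\end{equation}
In particular $f(a)>0$.

Now take any $m$ distinct points of the orbit $Ga$. For small $r$, the balls of radius $r$ around them are disjoint, and $fu_j^q$ has the same integral over each. Since $\int fu_j^q=1$, letting $j\to\infty$ and then $r\to0$ gives $mf(a)\ell^q\le1$. So $Ga$ is finite and $|Ga|f(a)\ell^q\le1$. Together with \eqref{atom}, this yields
\[
\Lambda\le Sf(a)\,\ell^{\,q-2}\le Sf(a)\big(|Ga|f(a)\big)^{-(1-2/q)}=S\,\Theta(a),
\]
contrary to the hypothesis. This proves Lemma~\ref{exist}, and with it Theorems~\ref{main} and~\ref{general}. \qed

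\begin{thebibliography}{99}

\bibitem{A} T. Aubin, \emph{\'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire}, J. Math. Pures Appl. 55 (1976), 269--296.

\bibitem{ES} J. F. Escobar and R. Schoen, \emph{Conformal metrics with prescribed scalar curvature}, Invent. Math. 86 (1986), 243--254.

\bibitem{GJMS} C. R. Graham, R. Jenne, L. J. Mason and G. A. J. Sparling, \emph{Conformally invariant powers of the Laplacian, I: Existence}, J. London Math. Soc. (2) 46 (1992), 557--565.

\bibitem{HZ} Y. Han and M. Zhu, \emph{Hardy--Littlewood--Sobolev inequalities on compact Riemannian manifolds and applications}, J. Differential Equations 260 (2016), 1--25; arXiv:1502.02097.

\bibitem{HY} F. Hang and P. C. Yang, \emph{$Q$-curvature on a class of manifolds with dimension at least 5}, Comm. Pure Appl. Math. 69 (2016), 1452--1491; arXiv:1411.3926.

\bibitem{H} E. Hebey, \emph{Changements de m\'etriques conformes sur la sph\`ere. Le probl\`eme de Nirenberg}, Bull. Sci. Math. 114 (1990), 215--242.

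\bibitem{JLX2} T. Jin, Y. Y. Li and J. Xiong, \emph{On a fractional Nirenberg problem, part II: existence of solutions}, Int. Math. Res. Not. (2015), 1555--1589; arXiv:1309.4666.

\bibitem{JLX} T. Jin, Y. Y. Li and J. Xiong, \emph{The Nirenberg problem and its generalizations: a unified approach}, Math. Ann. 369 (2017), 109--151; arXiv:1411.5743.

\bibitem{Lieb} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. (2) 118 (1983), 349--374.

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, part 2}, Rev. Mat. Iberoamericana 1 (1985), no.~2, 45--121.

\bibitem{M} J. Moser, \emph{On a nonlinear problem in differential geometry}, in Dynamical Systems, Academic Press, 1973, 273--280.

\bibitem{Pal} R. S. Palais, \emph{The principle of symmetric criticality}, Comm. Math. Phys. 69 (1979), 19--30.

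\bibitem{R03} F. Robert, \emph{Positive solutions for a fourth order equation invariant under isometries}, Proc. Amer. Math. Soc. 131 (2003), 1423--1431.

\bibitem{R11} F. Robert, \emph{Admissible $Q$-curvatures under isometries for the conformal GJMS operators}, in Nonlinear Elliptic Partial Differential Equations, Contemp. Math. 540, Amer. Math. Soc., 2011, 241--259; arXiv:1003.0612.

\bibitem{ZH} S. Zhang and Y. Han, \emph{Extremal problem of Hardy--Littlewood--Sobolev inequalities on compact Riemannian manifolds}, arXiv:1901.02309.

\bibitem{Z} M. Zhu, \emph{Prescribing integral curvature equation}, Differential Integral Equations 29 (2016), 889--904; arXiv:1407.2967.

\end{thebibliography}

\end{document}
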